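\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,dsfont,cite}
\usepackage{algorithm,algpseudocode}
\newcommand{\mypara}[1]{{\smallskip\noindent\bf #1}\hspace{0.1in}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rew}{\mathrm{Rew}}
\newcommand{\one}{\mathds{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}

\title{On No-Sensing Multi-player Multi-armed Bandits against Adaptive Adversaries: The Optimal Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study no-sensing adversarial multi-player multi-armed bandits (MP-MAB) when the adversary is \emph{adaptive}, i.e., when it reacts to the past behavior of the players. Square-root regret was recently obtained against oblivious adversaries. Against adaptive ones, all that is known for players without shared randomness is that the regret is linear. We determine how much reward such players can secure. For any $M\ge2$ players and $K>M$ arms, the answer is exactly a fraction $\frac{M+1}{2M}$ of the reward of the best fixed allocation. This fraction is attained by \emph{Residual-Reward Balancing (R2B)}, an efficient algorithm that uses no collision information, no shared randomness and no communication, explicit or implicit. Every smaller fraction is attained with high probability up to an additive term that does not depend on the horizon $T$. No larger fraction is possible, even with collision sensing, full feedback, free public communication and $o(T)$ secret shared bits. The algorithm rests on the observation that the reward left \emph{uncollected} on an arm can be estimated without bias by every player, whatever the others are doing.
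\end{abstract}

\section{Introduction}\label{sec:intro}

In the decentralized multi-player multi-armed bandits (MP-MAB) problem, $M$ players repeatedly choose among $K$ arms, and players who choose the same arm collide and earn nothing \cite{liu2010,survey}. The model describes radios that share a set of channels without a controller. Its hardest standard form is the \emph{no-sensing adversarial} one. There the rewards follow no statistical law, and a player who earns zero cannot tell whether a collision or a bad arm is responsible.

This problem is now well understood when the adversary is \emph{oblivious}, i.e., fixes all rewards in advance. Bubeck, Li, Peres and Sellke \cite{blps} obtained a regret of $\tilde O(T^{1-\frac1{2M}})$ over $T$ slots. Shi and Shen \cite{shishen} removed $M$ from the exponent by communicating through forced collisions, at the price of a dependence on the adversary's \emph{attackability}, which measures how many zero rewards it can produce. Gan \cite{gan} has recently achieved $\tilde O(M^{3/2}\sqrt{KT})$ against every oblivious adversary.

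A real attacker, however, listens to the channels and reacts. Such an \emph{adaptive} adversary is harmless to a centralized learner, whose regret remains sublinear \cite{auer}. For decentralized players without shared randomness it forces linear regret, already with two players and three arms \cite{blps}. For this reason \cite{blps,shishen,gan} all restrict their algorithms to oblivious adversaries. Yet linear regret only says that \emph{some} fraction of the reward is lost. It does not say whether the players keep $99\%$ of the reward or a share that vanishes as $M$ grows. Nor does it say whether sensing or communication would help them.

This paper answers these questions. The largest fraction of the best allocation's reward that the players can guarantee is
\begin{equation}\label{eqn:rho}
\rho:=\frac{M+1}{2M},
\end{equation}
for every $K>M\geq 2$. It equals $3/4$ for two players and always exceeds $1/2$. The algorithm that attains it works in the no-sensing model, against an adversary that knows the entire past and has no limit on its attackability. The matching converse grants the players collision sensing, full feedback and unlimited public communication. Hence none of these resources improves the ratio against an adaptive adversary.

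The proposed \emph{Residual-Reward Balancing (R2B)} algorithm sends no messages, and it does not try to estimate the rewards either. Every player tracks the \emph{residual reward} of each arm, which is the expected reward that nobody attempts to collect. This quantity is common to all players, and each of them can estimate it without knowing the others' strategies. From it the players compute a common division of the arms. A bin-packing argument and a potential function show that the division earns the fraction $\rho$, and a quantizer driven by the residual reward itself keeps the players in agreement. Table~\ref{table:results} places the results among earlier ones.

Section~\ref{sec:related} reviews related work and Section~\ref{sec:problem} states the model. The algorithm is developed in Section~\ref{sec:alg} and analyzed, together with the converse, in Section~\ref{sec:theory}. Section~\ref{sec:dis} discusses limitations and open problems, and Section~\ref{sec:conc} concludes.

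\begin{table}[htb]
\caption{Guarantees for Adversarial MP-MAB without Shared Randomness}
\label{table:results}
\centering
\begin{tabular}{|llll|}
\hline
\textbf{Model}&\textbf{Reference}&\textbf{Ratio $\kappa$}&\textbf{$\kappa$-regret}\\
\hline
Oblivious, no sensing&\cite{blps}&$1$&$\tilde O(MK^{3/2}T^{1-\frac1{2M}})$\\
Oblivious, no sensing, local attackability $\alpha$&\cite{shishen}&$1$&$\tilde O(M^{4/3}K^{1/3}T^{\frac{5+\alpha+\epsilon}{6}})$\\
Oblivious, no sensing&\cite{gan}&$1$&$\tilde O(M^{3/2}\sqrt{KT})$\\
Adaptive, collision sensing, $M=2$, $K=3$&\cite{blps}&$1$&$\Omega(T)$\\
Adaptive, no sensing&R2B (this work)&$\rho-\epsilon$&$\tilde O(MK^7/\epsilon^6)$, with high probability for all $T$\\
Adaptive, no sensing&R2B (this work)&$\rho$&$\tilde O(MKT^{6/7})$\\
Adaptive, full feedback, public communication&this work&$\rho+\epsilon$&$\Omega(\epsilon T)$\\
\hline
\end{tabular}

\smallskip
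The $\kappa$-regret is defined in Eqn.~\eqref{eqn:regret}; the $1$-regret is the usual regret. $\tilde O(\cdot)$ hides logarithmic factors.
\end{table}

\section{Related Work}\label{sec:related}

\subsection{Overall Review}

\mypara{Stochastic and oblivious MP-MAB.} Communication by forced collisions was introduced for stochastic rewards in \cite{sicmmab} and used for oblivious adversarial rewards in \cite{alatur,blps}. The stochastic no-sensing problem is treated in \cite{lugosi,huang}, among others; see \cite{survey} for a full account. In \cite{bb,bbs}, players with stochastic rewards avoid collisions without communicating, by padding the boundaries of a common partition of the space of estimates. Our guard band follows this idea. Those works place the boundaries where fixed means are unlikely to lie, whereas an adaptive adversary can steer the estimates onto any boundary.

\mypara{Adaptive jamming.} Throughput within a constant factor of optimal under jamming has been obtained for single-channel access \cite{awerbuch} and for interfering links \cite{dams}. Those models concern the decision of when to transmit, and not the sharing of $K$ arms with arbitrary rewards.

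\mypara{Uncorrelated teams.} That a team loses value when its members randomize independently is classical \cite{vsk}, and the loss has been quantified for one-shot security games \cite{jiang}. Entropy accounting for secret randomness in repeated games goes back at least to \cite{gv,gt}, and our converse uses this technique.

\mypara{Other tools.} Regret against a fraction of the benchmark is studied in \cite{kkl}, and norm-based potentials for online load balancing in \cite{ekmm}. Our packing step starts from the largest-first greedy rule \cite{graham}. The number $1/\rho=2M/(M+1)$ also arises as a makespan guarantee on $M$ identical machines \cite{finn}, although that result is not used here.

\subsection{Comparison with \cite{blps,shishen,gan}}

The protocols of \cite{shishen} and \cite{gan} both let a leader inform the other players through collisions. The former protects messages with codes that outlast a bounded attack. The latter hides them in a random schedule that is independent of the rewards. An adaptive adversary respects no attack budget and can learn a schedule by watching it, so neither analysis applies. R2B therefore has no leader and no communication phase.

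The lower bound of \cite{blps} is a regret of $T/32$ for $M=2$ and $K=3$. It exploits the dilemma that independent players must either be predictable or collide. Our converse sharpens this dilemma to the exact constant for all $M$ and $K$. To our knowledge, no positive guarantee was previously available in this setting.

\section{Problem Formulation}\label{sec:problem}

\subsection{The no-sensing adversarial MP-MAB problem}

There are $K$ arms and $M$ players, with $2\le M<K$. As in \cite{blps,shishen,gan}, each player knows $M$, $K$ and her own index $m\in[M]$. In slot $t$ the adversary assigns a reward $g_k(t)\in[0,1]$ to each arm $k$, which corresponds to the loss $1-g_k(t)$. Player $m$ pulls an arm $\pi_m(t)$ and observes only her own reward
\[
r_m(t):=g_{\pi_m(t)}(t)\,\one\{\pi_n(t)\ne\pi_m(t)\text{ for all }n\ne m\}.
\]
She draws fresh private coins in every slot, and her pull is a function of her own coins and past observations. The coins of different players are independent.

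For $v\in\mathbb R^K$ we write $v_S=\sum_{k\in S}v_k$ and $\|v\|=\sum_k|v_k|$, and $v_{(i)}$ is the $i$-th largest entry. The letter $S$ always denotes a set of $M$ arms. Let
\[
G(T):=\sum_{t\le T}g(t),\qquad \OPT(T):=\max_SG_S(T),\qquad \Rew(T):=\sum_{t\le T}\sum_{m\in[M]}r_m(t).
\]
For $\kappa\in[0,1]$, the \emph{$\kappa$-regret} is
\begin{equation}\label{eqn:regret}
R_\kappa(T):=\kappa\,\OPT(T)-\Rew(T).
\end{equation}
With $\kappa=1$ this is the regret of \cite{shishen}.

\subsection{Adaptivity of the adversary}

\begin{definition}\label{def:adaptive}
An \emph{adaptive adversary} chooses $g(t)$ using its own randomness and everything that happened before slot $t$, including the players' past coins. It knows their strategies, but it does not see their coins of slot $t$.
\end{definition}

\begin{definition}
A ratio $\kappa$ is \emph{achievable} if there are strategies, possibly depending on $T$, for which $\E[R_\kappa(T)]\le o(T)$ uniformly over all adaptive adversaries.
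\end{definition}

\mypara{A motivating example.} Suppose that a jammer, or a foreign network with its own learning rule, records the past transmissions and then occupies some channels in each slot. Setting the rewards of the occupied channels to zero gives an adaptive adversary. An achievable ratio is then a throughput guarantee relative to the $M$ channels that were best in hindsight.

\section{Algorithm Outline}\label{sec:alg}

All players run the same three steps in every slot. They estimate residual rewards, convert the estimates to a division of the arms, and mix in enough exploration to cover any disagreement.

\subsection{Residual Rewards}

Condition on the past and on $g(t)$. The pulls of slot $t$ are then independent; let $q_{m,k}(t)$ be the probability that player $m$ pulls arm $k$. Let $Q_k^0(t)=\prod_m(1-q_{m,k}(t))$ and $Q_k^1(t)$ be the probabilities that arm $k$ is pulled by no player and by exactly one player. The conditional mean of the team's reward is $\bar r(t):=\sum_kg_k(t)Q^1_k(t)$.

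A pull of arm $k$ gives player $m$ the mean reward $g_k\prod_{n\ne m}(1-q_{n,k})$. To recover $g_k$ she would need the other players' distributions. These depend on their private estimates, so any error would feed back into later estimates. Instead, she supplies the one factor that is missing from the product, which is her own. Define the \emph{residual reward} and its estimator by
\begin{equation}\label{eqn:est}
f_k(t):=g_k(t)Q_k^0(t),\qquad
\hat f^{\,m}_k(t):=\one\{\pi_m(t)=k\}\,r_m(t)\,\frac{1-q_{m,k}(t)}{q_{m,k}(t)}.
\end{equation}
The conditional mean of $\hat f^{\,m}_k(t)$ is $f_k(t)$ for \emph{every} player $m$, whether or not the players are coordinated.

Let $F(t)=\sum_{u\le t}f(u)$. With an offset $A$ specified below, the \emph{score} of arm $k$ is
\begin{equation}\label{eqn:score}
z_k(t):=A+F_k(t)+\|F(t)\|/K.
\end{equation}
Player $m$ maintains the estimate $\hat z^m(t)$ obtained by replacing $f$ with $\hat f^{\,m}$.

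\subsection{Balanced Weights and Packing}

Suppose that only one player uses arm $k$, and that she pulls it with odds $w_k$, i.e., with probability $w_k/(1+w_k)$. For each unit of residual reward, the arm then pays $w_k$ to the team and $1+w_k$ to the benchmark. If the residual rewards of all arms grow at the same rate, the team's ratio is therefore $\|w\|/\max_S(M+w_S)$. We call $w\in(0,\infty)^K$ \emph{balanced} if this ratio equals $\rho$, that is, if
\begin{equation}\label{eqn:balanced}
(1-\rho)\sum_{i\le M}w_{(i)}+\sum_{i>M}w_{(i)}=\rho M.
\end{equation}
R2B uses balanced weights that strongly favor arms with high scores. For a large exponent $p$ and $z\in(0,\infty)^K$, put
\begin{equation}\label{eqn:weights}
\lambda^S_k:=1-\rho\,\one\{k\in S\},\quad Z_S(z):=\sum_k\lambda_k^Sz_k^p,\quad Z(z):=\min_SZ_S(z),\quad w_k(z):=\frac{\rho Mz_k^p}{Z(z)}.
\end{equation}
The minimum is attained by any set of $M$ largest coordinates, so $w(z)$ is balanced.

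The weights must be realized by $M$ independent players. Algorithm~\ref{alg:pack} treats each player as a bin of capacity one and each arm as an item of size $w_k/(1+w_k)$. We prove that for $M\ge3$ every item fits. For $M=2$, one arm may have to be shared.

\begin{algorithm}[htb]
\caption{\texttt{Pack}$(w)$ \ (all ties are broken by index)}
\label{alg:pack}
\begin{algorithmic}[1]
\State Relabel the arms so that $w_1\ge\dots\ge w_K$; set $\nu_k\gets w_k/(1+w_k)$ and all $x_{m,k}\gets0$
\State $\forall m\in[M]$: $x_{m,m}\gets\nu_m$, $c_m\gets1-\nu_m$ \Comment{Remaining capacities}
\For{$k=M+1,\dots,K$}
\State $m\gets\arg\max_nc_n$
\If{$c_m\ge\nu_k$} $x_{m,k}\gets\nu_k$, $c_m\gets c_m-\nu_k$
\Else \Comment{Only for $M=2$, and at most once}
\State $u\gets c_2/(1-c_2)$, $v\gets w_k-u$
\State $x_{2,k}\gets c_2$, $x_{1,k}\gets v/(1+v)$, $c_2\gets0$, $c_1\gets c_1-v/(1+v)$
\EndIf
\EndFor
\State $\forall m\in[M]$: $x_{m,m}\gets x_{m,m}+c_m$
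\State \Return the distributions $x_1(w),\dots,x_M(w)$, in the original arm labels
\end{algorithmic}
\end{algorithm}

\subsection{Agreement without Communication}

The output of \texttt{Pack} is discontinuous in $w$, so nearby estimates can produce conflicting divisions. The players therefore round their log-scores down to the grid $\zeta\mathbb Z$. They can then disagree only when some log-score is near a grid point. A player who finds herself in this \emph{guard band} increases her exploration rate, and she plays uniformly when she cannot be sure of the rounding.

The adversary can park a score in the guard band, but it gains little by doing so. Because of the last term in Eqn.~\eqref{eqn:score}, residual reward on \emph{any} arm raises \emph{every} score. Moreover, exploration in the guard band guarantees that any harm done there leaves residual reward behind. Harming the players thus pushes them out of the band.

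Given $\epsilon,\delta\in(0,1)$, the parameters are
\begin{equation}\label{eqn:param}
\begin{gathered}
\theta=\frac{\epsilon}{10^4},\qquad p=\frac K\theta,\qquad\gamma=\frac\theta K,\qquad\zeta=\frac{\theta^2}K,\qquad b=\frac{\theta^3}{K^3},\\
\xi=\frac b{2+\ln(1/\gamma)},\qquad L=\ln\frac{2K^2}\delta,\qquad A=\frac{8KL}{\gamma\xi^2}.
\end{gathered}
\end{equation}
Here $\gamma$ is the base exploration rate, $b$ is the half-width of the guard band, and $\xi$ is the accuracy of the log-scores. Algorithm~\ref{alg:r2b} gives the complete procedure. It uses $O(K\log K)$ operations on real numbers per slot and does not need the horizon.

\begin{algorithm}[htb]
\caption{R2B: Player $m$}
\label{alg:r2b}
\begin{algorithmic}[1]
\Require $M$, $K$, $\epsilon$, $\delta$, index $m$
\State \textbf{Initialize:} parameters from Eqn.~\eqref{eqn:param}; $\hat z_k\gets A$ for all $k$
\For{$t=1,2,\dots$}
\State $\forall k$: $\tilde z_k\gets\exp(\zeta\lfloor\zeta^{-1}\ln\hat z_k\rfloor)$ \Comment{Rounding}
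\State $(x_1,\dots,x_M)\gets\texttt{Pack}(w(\tilde z))$
\State $d_m\gets\min_k\operatorname{dist}(\ln\hat z_k,\zeta\mathbb Z)$; \ $\gamma_m\gets\max\{\gamma,\min\{1,e^{1-d_m/\xi}\}\}$ \Comment{Guard band}
\State $\forall k$: $q_{m,k}\gets(1-\gamma_m)x_{m,k}+\gamma_m/K$
\State Pull $\pi_m(t)\sim q_m$, observe $r_m(t)$, and form $\hat f^{\,m}(t)$ by Eqn.~\eqref{eqn:est}
\State $\forall k$: $\hat z_k\gets\hat z_k+\hat f^{\,m}_k(t)+\|\hat f^{\,m}(t)\|/K$
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Performance Analysis}\label{sec:theory}

We first state the results. The lemmas used below are proved in the Appendix, and the constants in $O(\cdot)$ are universal.

\begin{theorem}[Achievability]\label{thm:upper}
For every adaptive adversary, with probability at least $1-\delta$, R2B satisfies
\[
\Rew(T)\ge\Big(\frac{M+1}{2M}-\epsilon\Big)\OPT(T)-C\qquad\text{for all }T\ge1,
\]
where $C=O\big(MK^7\epsilon^{-6}\log^3(K/\epsilon)\log(K/\delta)\big)$.
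\end{theorem}

For the converse we consider an \emph{enlarged model} with three additional resources. After each slot, every player sees all pulls and the whole reward vector. Between slots, the players may take turns broadcasting finitely many messages from a countable alphabet, which the adversary hears before it chooses the next rewards. Finally, the players share a discrete secret key with entropy at most $B$ bits, independent of their private coins.

\begin{theorem}[Converse]\label{thm:lower}
For all strategies in the enlarged model and every $T$, there is a deterministic adversary, observing only past pulls and messages, such that
\[
\OPT(T)\ge\frac{MT}{M+1}\ \text{ always},\qquad\text{and}\qquad\E[\Rew(T)]\le\frac T2+\sqrt{\frac{BT}2}.
\]
\end{theorem}

\begin{corollary}[Optimal ratio]\label{cor:main}
For all $2\le M<K$, a ratio $\kappa$ is achievable if and only if $\kappa\le\frac{M+1}{2M}$. The same threshold holds in the enlarged model when $B=o(T)$. At the threshold, $\E[R_\rho(T)]\le O(MKT^{6/7}\log^4T)$ is attainable in the no-sensing model for every $T\geq2$.
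\end{corollary}

\begin{proof}
If $T\le K^7$, any strategy has $R_\rho(T)\le MT\le MKT^{6/7}$. Otherwise, apply Theorem~\ref{thm:upper} with $\epsilon=KT^{-1/7}$ and $\delta=1/T$ to get $\E[R_\rho(T)]\le\epsilon MT+C+M$, which is of the stated order. For $\kappa>\rho$, Theorem~\ref{thm:lower} gives $\E[R_\kappa(T)]\ge(\kappa-\rho)\frac{MT}{M+1}-\sqrt{BT/2}$.
\end{proof}

Thus the $\kappa$-regret is bounded with high probability below the threshold and linear above it. The next result, proved in Appendix~\ref{app:critical}, shows that it must grow polynomially at the threshold itself.

\begin{theorem}\label{thm:critical}
For all strategies in the no-sensing model and every $T$, some adaptive adversary forces $\E[R_\rho(T)]\ge\sqrt T/(14(M+1)^{3/2})$.
\end{theorem}

\subsection{Proof: achievability}

The proof assigns a price to each unit of residual reward. For a balanced $w$ and a comparator $S$, the price on arm $k$ is
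\begin{equation}\label{eqn:h}
h^S_k(w):=\begin{cases}w_k,&k\notin S,\\[2pt](1-\rho)w_k-\frac1Mw_k\,(w_{(M)}-w_k)_+,&k\in S.\end{cases}
\end{equation}
We show that the team earns at least this price in every slot, beyond a fraction $\rho$ of the non-residual reward of $S$. We then show that the prices add up to a fraction $\rho$ of the residual reward of $S$. The first lemma is the one-slot statement for players who agree and do not explore.

\begin{lemma}\label{lem:pack}
For balanced $w$, \texttt{Pack}$(w)$ returns probability distributions with the following properties.
\begin{enumerate}
\item Each arm is in the support of exactly one of them, except that for $M=2$ one arm may be shared. Both players then give it probability at most $1/2$.
\item Let $P^0_k$ and $P^1_k$ be the probabilities that independent draws from them select arm $k$ zero times and exactly once. For all $S$ and $k$,
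\[
P_k^1-\rho\,\one\{k\in S\}(1-P_k^0)\ge h_k^S(w)P_k^0.
\]
\end{enumerate}
\end{lemma}

The next lemma is the only place where concentration is used. Everything after it holds path by path.

\begin{lemma}\label{lem:conc}
There is an event $\mathcal E$ of probability at least $1-\delta$ on which, for all $m$, $k$ and $T\ge0$,
\[
|\ln\hat z^m_k(T)-\ln z_k(T)|\le\xi,\qquad\Rew(T)\ge(1-\theta)\sum_{t\le T}\bar r(t)-ML/\theta.
\]
\end{lemma}

Let $\tilde z(t)$ be the rounding of the \emph{true} scores $z(t-1)$. Put $\tilde w(t)=w(\tilde z(t))$ and $\bar\gamma(t)=\max_m\gamma_m(t)$.

\begin{lemma}\label{lem:guard}
On $\mathcal E$, every player satisfies $q_{m,k}(t)=(1-\gamma_m(t))x_{m,k}(\tilde w(t))+\gamma_m(t)/K$ in every slot. Moreover, for all $T$,
\[
\sum_{t\le T}\bar\gamma(t)\|g(t)\|\le\gamma\|G(T)\|+372\,K\frac b\zeta\|F(T)\|+279\,K^2bA.
\]
\end{lemma}

For $\tau\in[0,1]$ let $z^\tau(t)=(1-\tau)z(t-1)+\tau z(t)$, and define the average price $\bar h^S_k(t)=\int_0^1h^S_k(w(z^\tau(t)))\,d\tau$.

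\begin{lemma}\label{lem:slot}
On $\mathcal E$, for all $S$ and $t$,
\[
(1+18\theta)\,\bar r(t)\ge\rho\big(g_S(t)-f_S(t)\big)+\sum_k\bar h_k^S(t)f_k(t)-24M\bar\gamma(t)\|g(t)\|.
\]
\end{lemma}

\begin{lemma}\label{lem:pot}
For all $S$ and $T$,
\[
\sum_{t\le T}\sum_k\bar h_k^S(t)f_k(t)\ge\rho F_S(T)-\frac{122M}p\|F(T)\|-\frac{2MA\ln(4K)}p.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Work on $\mathcal E$, fix $T$, and let $S$ attain $\OPT(T)$. Sum Lemma~\ref{lem:slot} over $t\le T$ and apply Lemmas~\ref{lem:guard} and~\ref{lem:pot}. The terms $\rho F_S(T)$ cancel, and Eqn.~\eqref{eqn:param} gives
\[
(1+18\theta)\sum_{t\le T}\bar r(t)\ge\rho\,\OPT(T)-\theta\frac MK\Big(24\|G(T)\|+(122+8928)\|F(T)\|\Big)-\frac{MA}p\big(2\ln(4K)+6696\theta^2\big).
\]
We have $\|F(T)\|\le\|G(T)\|\le\frac KM\OPT(T)$. The right side is therefore at least $(\rho-9074\theta)\OPT(T)-3MA\ln(4K)/p$. Since $1-\theta\ge(1-19\theta)(1+18\theta)$, Lemma~\ref{lem:conc} yields
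\[
\Rew(T)\ge(\rho-9093\theta)\OPT(T)-\frac{3MA\ln(4K)}p-\frac{ML}\theta.
\]
Finally, $9093\theta\le\epsilon$ and $A/p=8K^7\theta^{-6}(2+\ln(K/\theta))^2L$.
\end{proof}

\subsection{Proof: converse}

\begin{lemma}\label{lem:half}
If the $M$ pulls are independent, then some arm $k\le M+1$ is pulled by exactly one player with probability at most $1/2$.
\end{lemma}

\begin{proof}
Each player gives probability above $1/2$ to at most one arm. So some $k\le M+1$ has $q_{m,k}\le1/2$ for all $m$. The number of players on this arm is odd with probability $\frac12\big(1-\prod_m(1-2q_{m,k})\big)\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Xi$ be the key, and let $H_t$ list all pulls and messages that precede the pulls $\pi(t)$ of slot $t$. The adversary picks the arm $k_t\le M+1$ that is least likely, given $H_t$, to be pulled by exactly one player, breaking ties by index. It gives reward $1$ to this arm and $0$ to all others. This rule is well defined by induction on $t$. A total reward of $T$ is spread over $M+1$ arms, so $\OPT(T)\ge MT/(M+1)$.

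Every pull or message of a player is a function of her coins, the key and the public history. Fixing $(\Xi,H_t)$ thus imposes a separate constraint on the coins of each player. Consequently the pulls of slot $t$ are independent given $(\Xi,H_t)$.

Let $\Delta_t$ be the total variation distance between the law of $\pi(t)$ given $(\Xi,H_t)$ and its law given $H_t$. Lemma~\ref{lem:half} applies to the first law, so the mean reward of slot $t$ given $H_t$ is at most $\frac12+\Delta_t$. By Pinsker's and Jensen's inequalities, $\E[\Delta_t]\le\sqrt{I(\Xi;\pi(t)\mid H_t)/2}$, with information measured in nats. By the chain rule, these mutual informations sum to at most the entropy of $\Xi$, which is at most $B$ nats. The Cauchy--Schwarz inequality gives $\sum_{t\le T}\E[\Delta_t]\le\sqrt{BT/2}$.
\end{proof}

\section{Discussions}\label{sec:dis}

\mypara{The additive term.} The ratio is exact, but the additive term is not. At $\kappa=\rho$, our bounds place its exponent in $T$ between $1/2$ and $6/7$. The constants in Eqn.~\eqref{eqn:param} were chosen to shorten the proof, and they are too conservative for practical horizons.

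\mypara{The value of communication.} Implicit communication underlies the best guarantees against oblivious adversaries. By Corollary~\ref{cor:main}, no communication that an adaptive adversary can overhear improves the ratio. Neither does a short shared seed, such as the one used for synchronization in \cite{shishen}. Communication might still reduce the additive term.

\mypara{Bounded adversaries.} The adversary in Theorem~\ref{thm:lower} evaluates conditional probabilities and need not be computationally efficient. The theorem therefore leaves room for cryptographic protocols against efficient adversaries that see only the pulls.

\mypara{Other player models.} R2B needs distinct indices to divide the arms, and it needs player-independent rewards for the residual reward to be common. We do not know the optimal ratio for anonymous players, for players who come and go, or for player-dependent rewards.

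\section{Conclusions}\label{sec:conc}

Against an adaptive adversary, $M$ decentralized players without shared randomness can secure exactly a fraction $\frac{M+1}{2M}$ of the best fixed allocation. The remainder is lost because they must randomize independently, and neither collision sensing nor public communication recovers any of it. The optimal fraction is reached in the no-sensing model, with no limit on attackability, by balancing the reward that is left uncollected.

\appendix

\subsection{Proof of Lemma~\ref{lem:pack}}\label{app:pack}

Label the arms as in Algorithm~\ref{alg:pack}. Suppose that some arm fits with no player. Let $j>M$ be the first such arm, and put $\omega=w_j$. At that moment, let $c_m$ be the capacity of player $m$, and let $s_m$ be the total weight of the arms among $M+1,\dots,j-1$ given to her. Each of these arms has weight at least $\omega$. Hence either $s_m=0$ or $s_m\ge\omega$, and
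\[
\frac1{1+w_m}-\frac{s_m}{1+\omega}\le c_m<\frac\omega{1+\omega}.
\]
It follows that
\begin{equation}\label{eqn:nofit}
(1+w_m)(s_m+\omega)>1+\omega\qquad\text{for all }m\in[M].
\end{equation}
Put $\sigma=1-1/M=2(1-\rho)$ and $D_m=\frac\sigma2(1+w_m)+s_m+\frac\omega M-1$. By Eqn.~\eqref{eqn:balanced},
\begin{equation}\label{eqn:sumD}
\sum_{m\in[M]}D_m=-\sum_{k>j}w_k\le0.
\end{equation}
Write $s_m+\omega/M=(s_m+\omega)-\sigma\omega$. The AM--GM inequality and Eqn.~\eqref{eqn:nofit} give
\begin{equation}\label{eqn:amgm}
D_m>\sqrt{2\sigma(1+\omega)}-\sigma\omega-1.
\end{equation}

\mypara{For $M\ge3$, every arm fits.} Here $2/3\le\sigma<1$. We show that every $D_m$ is positive, which contradicts Eqn.~\eqref{eqn:sumD}.
\begin{itemize}
\item If $\omega\le2/3$, then $2\sigma(1+\omega)-(1+\sigma\omega)^2=2\sigma-1-\sigma^2\omega^2\ge\frac{14}9\sigma-1>0$. So Eqn.~\eqref{eqn:amgm} gives $D_m>0$.
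\item If $\omega>2/3$ and $s_m>0$, then $D_m>\frac13+\frac23-1=0$.
\item If $s_m=0$, then Eqn.~\eqref{eqn:nofit} reads $w_m\omega>1$. Since $w_m\ge\omega$, also $w_m>1$. Thus $MD_m=\frac{M-1}2(w_m-1)+\omega-1\ge w_m+\omega-2>0$.
\end{itemize}

\mypara{For $M=2$, the sharing step is feasible.} Now $\rho=3/4$ and $\sigma=1/2$. The inequality $\frac1{1+y}\ge\frac{3-y}4$ for $y\geq0$ and Eqn.~\eqref{eqn:balanced} show that the two initial capacities add up to at least $\sum_{k\ge3}w_k$. Each arm $k$ placed so far has used $\nu_k\le w_k$. Therefore
\[
\omega\le\sum_{k\ge j}w_k\le c_1+c_2<\frac{2\omega}{1+\omega},
\]
and in particular $\omega<1$. Since $c_2<\nu_j$, the odds $u$ and $v$ are nonnegative, and they sum to $\omega$. Both probabilities on arm $j$ are thus below $1/2$, and together they use capacity at most $u+v=\omega$. Player $1$ retains capacity at least $\sum_{k>j}w_k$, so all later arms fit with her. This proves the first property.

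\mypara{For $M=2$, sharing causes few collisions.} Let $\Delta=w_2-\omega\geq0$. We claim that
\begin{equation}\label{eqn:uv}
uv\le\omega\Delta/2.
\end{equation}
Suppose first that $s_2=0$. Then $u=1/w_2$, and Eqn.~\eqref{eqn:nofit} gives $w_2\omega>1$, so $w_2>1$. Hence
\[
uv=\frac{\omega w_2-1}{w_2^2}\le\omega w_2-1=\omega\Delta-(1-\omega^2).
\]
Eqn.~\eqref{eqn:balanced} implies $w_2/2+\omega\le3/2$, i.e., $\Delta\le3(1-\omega)$. Thus $1-\omega^2\ge2\omega(1-\omega)\ge\frac23\omega\Delta$, and $uv\le\omega\Delta/3$.

Suppose next that $s_2\ge\omega$. If $w_2\ge3\omega/2$, then $uv\le\omega^2/4\le\omega\Delta/2$. It remains to exclude $w_2<3\omega/2$. By Eqn.~\eqref{eqn:amgm},
\[
D_1>\sqrt{1+\omega}-\omega/2-1\ge-\omega^2/8.
\]
If $\omega\ge1/2$, then $w_2,s_2\geq\omega$ give $D_2\ge(7\omega-3)/4\ge1/8>\omega^2/8$. If $\omega<1/2$, then $w_2<3/4$ and $w_2<2\omega$. Bounding $s_2$ from below by Eqn.~\eqref{eqn:nofit}, we get
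\[
D_2>\frac{1+w_2}4+\frac{1+\omega}{1+w_2}-\frac\omega2-1=\frac{(1-w_2)(1-w_2+2\omega)}{4(1+w_2)}\ge\frac1{28}>\frac{\omega^2}8.
\]
In both cases $D_1+D_2>0$, contradicting Eqn.~\eqref{eqn:sumD}. This proves Eqn.~\eqref{eqn:uv}.

\mypara{The second property.} An unshared arm has $P_k^1=1-P_k^0\ge w_kP_k^0$. The left side of the claimed inequality is then $\lambda_k^SP_k^1\ge\lambda^S_kw_kP^0_k\ge h_k^S(w)P_k^0$.

The shared arm has $P_j^1=\omega P_j^0$ and $1-P_j^0=(\omega+uv)P_j^0$. If $j\notin S$, the claim holds with equality. If $j\in S$, the left side equals $(\frac\omega4-\frac34uv)P_j^0$. By Eqn.~\eqref{eqn:uv}, this is at least $(\frac\omega4-\frac12\omega\Delta)P_j^0=h_j^S(w)P_j^0$. \qed

\subsection{Proof of Lemma~\ref{lem:conc}}

Let $X_t\in[0,R]$ be determined by the end of slot $t$, with mean $\mu_t$ given the past and $g(t)$. For $|s|\le1$, convexity bounds the conditional mean of $e^{sX_t/R}$ by $1+(e^s-1)\mu_t/R\le e^{(s+s^2)\mu_t/R}$. Hence $\exp\big(\sum_{t\le T}(sX_t-(s+s^2)\mu_t)/R\big)$ is a nonnegative supermartingale that starts at $1$. By Ville's inequality, it stays below $e^L$ forever with probability at least $1-e^{-L}$. In that case,
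\begin{equation}\label{eqn:ville}
s\sum_{t\le T}(X_t-\mu_t)\le s^2\sum_{t\le T}\mu_t+RL\qquad\text{for all }T.
\end{equation}

Since $q_{m,k}(t)\ge\gamma/K$, the increments of $\hat z_k^m$ lie in $[0,2K/\gamma]$. By Eqn.~\eqref{eqn:est}, their conditional means are the increments of $z_k$. Taking $s=\pm\xi/2$ in Eqn.~\eqref{eqn:ville} gives
\[
|\hat z_k^m(T)-z_k(T)|\le\frac\xi2(z_k(T)-A)+\frac{4KL}{\gamma\xi}=\frac\xi2z_k(T),
\]
which implies the first claim. Taking $X_t=\sum_mr_m(t)$, $R=M$ and $s=-\theta$ gives the second. We have used Eqn.~\eqref{eqn:ville} $2MK+1\le2K^2$ times, and $2K^2e^{-L}=\delta$. \qed

\subsection{Proof of Lemma~\ref{lem:guard}}

If $d_m(t)>\xi$, then on $\mathcal E$ each log-estimate of player $m$ lies in the same grid cell as the true log-score. She therefore computes $\tilde w(t)$. If $d_m(t)\le\xi$, then $\gamma_m(t)=1$ and her packing is irrelevant. This proves the first claim.

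Let $d(t)=\min_k\operatorname{dist}(\ln z_k(t-1),\zeta\mathbb Z)$. On $\mathcal E$ we have $|d_m(t)-d(t)|\le\xi$ for every $m$. Thus $\gamma_m(t)\ge e^{-2}\bar\gamma(t)$ for every $m$, and $\bar\gamma(t)>\gamma$ implies $d(t)<\xi(2+\ln(1/\gamma))=b$.

Consider an unshared arm $k$ that belongs to player $m$. She avoids it with probability at least $\gamma_m(t)(1-1/K)\ge\frac23\gamma_m(t)$. All the others avoid it with probability at least $(1-1/K)^{M-1}\ge1/e$. Hence $Q_k^0(t)\ge2\bar\gamma(t)/(3e^3)\ge\bar\gamma(t)/31$. A shared arm has $Q_k^0(t)\ge1/4$ by Lemma~\ref{lem:pack}, so it obeys the same bound. Consequently $\bar\gamma(t)\|g(t)\|\le31\|f(t)\|$, and
\begin{equation}\label{eqn:guardsplit}
\sum_{t\le T}\bar\gamma(t)\|g(t)\|\le\gamma\|G(T)\|+31\sum_{t\le T:\,d(t)<b}\|f(t)\|.
\end{equation}

For an arm $k$ and an integer $i$, let $I_{k,i}=\{t\le T:|\ln z_k(t-1)-i\zeta|<b\}$. These sets cover the slots in the last sum. Each is an interval, because $z_k$ is nondecreasing. If $I_{k,i}$ is nonempty, then $e^{-b}A\le e^{i\zeta}\le e^bz_k(T)$. In slot $t$ the score $z_k$ grows by at least $\|f(t)\|/K$ and by at most $2$. Therefore
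\[
\frac1K\sum_{t\in I_{k,i}}\|f(t)\|\le e^{i\zeta}(e^b-e^{-b})+2\le3be^{i\zeta},
\]
where we used $b\le10^{-4}$ and $bA\ge3$. Since $b\le\zeta/2\le10^{-4}$, the geometric sum of $e^{i\zeta}$ over the relevant $i$ is at most
\[
\frac{e^{\zeta+b}z_k(T)-e^{-b}A}{e^\zeta-1}\le\frac{2(z_k(T)-A)}\zeta+3A.
\]
Now sum over $k$, using $\sum_k(z_k(T)-A)=2\|F(T)\|$. The last sum in Eqn.~\eqref{eqn:guardsplit} is at most $12K(b/\zeta)\|F(T)\|+9K^2bA$. \qed

\subsection{Proof of Lemma~\ref{lem:slot}}

We omit $t$ from the notation. Since $\rho/(1-\rho)\le3$, Eqn.~\eqref{eqn:balanced} shows that every balanced $w$ satisfies $w_k\le3M$ and $w_{(M)}\le3$. Hence also $|h_k^S(w)|\le3M$.

\mypara{Effect of exploration.} By Lemma~\ref{lem:guard}, the pulls can be generated as follows. Each player $m$ draws an arm from $x_m(\tilde w)$ and, with probability $\gamma_m$, replaces it by a uniform arm. At most two players have arm $k$ in their supports. The replacements therefore change the occupancy of arm $k$ with probability at most $2\bar\gamma+M\bar\gamma/K\le3\bar\gamma$. So $Q^0_k$ and $Q^1_k$ are within $3\bar\gamma$ of $P_k^0$ and $P_k^1$. As $3(2+3M)\le12M$, Lemma~\ref{lem:pack} gives
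\begin{equation}\label{eqn:perturbed}
h_k^S(\tilde w)Q_k^0\le Q_k^1-\rho\,\one\{k\in S\}(1-Q_k^0)+12M\bar\gamma.
\end{equation}
Applying this to a set that omits $k$ also gives
\begin{equation}\label{eqn:odds}
\tilde w_kQ_k^0\le Q_k^1+12M\bar\gamma.
\end{equation}

\mypara{Effect of rounding.} Fix $\tau$ and let $w=w(z^\tau)$. Scores are at least $A$ and grow by at most $2\le\zeta A$ per slot, so $1\le z_k^\tau/\tilde z_k\le e^{2\zeta}$. Because $p\zeta=\theta$, the ratios $w_k/\tilde w_k$ and $w_{(M)}/\tilde w_{(M)}$ lie in $[e^{-2\theta},e^{2\theta}]$. In particular, $w_k\le(1+3\theta)\tilde w_k$. If $\tilde w_{(M)}>\tilde w_k$, then
\[
w_k(w_{(M)}-w_k)\ge\tilde w_k(\tilde w_{(M)}-\tilde w_k)-(e^{4\theta}-e^{-4\theta})\tilde w_k\tilde w_{(M)}\ge\tilde w_k(\tilde w_{(M)}-\tilde w_k)-27\theta\tilde w_k.
\]
Since $M\ge2$, Eqn.~\eqref{eqn:h} gives $h_k^S(w)\le h_k^S(\tilde w)+18\theta\tilde w_k$ in all cases.

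Average this inequality over $\tau$ and multiply it by $Q_k^0$. Eqns.~\eqref{eqn:perturbed} and~\eqref{eqn:odds} then yield
\[
\bar h_k^SQ_k^0\le(1+18\theta)Q_k^1-\rho\,\one\{k\in S\}(1-Q_k^0)+24M\bar\gamma.
\]
Multiplying by $g_k$ and summing over $k$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:pot}}

Fix $S$ and define the potential
\[
\Lambda(z):=\Big[4Z(z)\exp\Big(\frac{Z_S(z)}{Z(z)}-1\Big)\Big]^{1/p}.
\]
All coefficients in Eqn.~\eqref{eqn:weights} lie in $[1/4,1]$. Hence $4Z\ge\sum_kz_k^p$ and $1\le Z_S/Z\le4$, which give
\begin{equation}\label{eqn:Lambda}
\max_kz_k^p\le\Lambda^p\le4e^3Z.
\end{equation}

The coordinates of $z^\tau(t)$ are affine in $\tau$. So $[0,1]$ splits into finitely many intervals, on each of which a fixed set $S^*$ consists of $M$ largest coordinates. On such an interval $Z=Z_{S^*}$. Differentiating with $S^*$ held fixed, and writing $w=w(z)$, we obtain
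\[
\rho M\frac{\partial\Lambda}{\partial z_k}=\frac\Lambda{z_k}y_k,\qquad\text{where}\quad y_k:=w_k\Big[\lambda_k^S-\Big(\frac{Z_S}Z-1\Big)\lambda_k^{S^*}\Big].
\]
We need three facts about $y$.
\begin{itemize}
\item $\sum_ky_k=\rho M$. This holds because $\sum_k\lambda_k^Sw_k=\rho MZ_S/Z$ and $\sum_k\lambda_k^{S^*}w_k=\rho M$.
\item $y_k\le h_k^S(w)\le w_k$. Indeed, $y_k\le\lambda_k^Sw_k$ always holds, and this suffices unless $k\in S$ and $w_k<w_{(M)}$. In that case $\lambda_k^{S^*}=1$ and $Z_S/Z-1=(w_{S^*}-w_S)/M\ge(w_{(M)}-w_k)/M$.
\item $(\Lambda/z_k)y_k\le y_k+61M/p$. To see this, put $a=z_k/\Lambda$. By Eqn.~\eqref{eqn:Lambda}, $0<a\le1$ and $w_k\le4e^3\rho Ma^p\le61Ma^p$. Thus $(1/a-1)y_k\le61Ma^{p-1}(1-a)\le61M/p$.
\end{itemize}

The velocity of $z_k^\tau(t)$ in $\tau$ is $f_k(t)+\|f(t)\|/K\ge0$, and these velocities sum to $2\|f(t)\|$. Integrating over $\tau$ and using the three facts gives
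\[
\rho M\big[\Lambda(z(t))-\Lambda(z(t-1))\big]\le\sum_k\bar h_k^S(t)f_k(t)+\rho M\frac{\|f(t)\|}K+\frac{122M}p\|f(t)\|.
\]
Sum this over $t\le T$. At the final time, Eqns.~\eqref{eqn:score} and~\eqref{eqn:Lambda} give
\[
\Lambda(z(T))\ge\max_kz_k(T)\ge A+F_S(T)/M+\|F(T)\|/K.
\]
At time $0$ all scores equal $A$, so $Z_S=Z\le KA^p$ and $\Lambda(z(0))\le A(4K)^{1/p}\le A(1+2\ln(4K)/p)$. The terms $\rho M\|F(T)\|/K$ cancel, and the lemma follows. \qed

\subsection{Proof of Theorem~\ref{thm:critical}}\label{app:critical}

From the players' past coins and observations, the adversary computes their distributions in slot $t$. It selects the first arm $k_t$ that satisfies Lemma~\ref{lem:half}. It gives this arm a fresh fair bit as its reward and gives all other arms zero. Then $\E[\|G(T)\|]=T/2$ and $\E[\Rew(T)]\le T/4$.

Let $\bar G=\|G(T)\|/(M+1)$. We have $\OPT(T)=M\bar G+(\bar G-\min_{k\le M+1}G_k(T))$ and $\rho M\E[\bar G]=T/4$. Therefore
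\begin{equation}\label{eqn:spread}
\E[R_\rho(T)]\ge\rho\,\E\Big[\bar G-\min_{k\le M+1}G_k(T)\Big]\ge\frac1{2(M+1)}\E\Big[\max_{j,k\le M+1}|G_k(T)-G_j(T)|\Big].
\end{equation}

Call slot $t$ \emph{missed} if the number of players on $k_t$ is not one, and let $N$ count the missed slots. Then $\E[N]\ge T/2$, so $\E[\sqrt N]\ge\E[N]/\sqrt T\ge\sqrt T/2$. The bits of missed slots affect no observation and no later choice of $k_t$. Conditionally on the players' coins and on the bits of the other slots, they remain independent and fair.

Under this conditioning, some arm $k$ has $n\ge N/(M+1)$ missed slots. Its total $G_k(T)$ is a constant plus a variable $X\sim\mathrm{Bin}(n,\frac12)$ that is independent of the other totals. The variable $Y=X-n/2$ is symmetric, with $\E[Y^2]=n/4$ and $\E[Y^4]\le3n^2/16$. By symmetry and H\"older's inequality, every constant $c$ satisfies $\E|X-c|\ge\E|Y|\ge\sqrt{n/12}$. The last expectation in Eqn.~\eqref{eqn:spread} is thus at least $\sqrt T/(2\sqrt{12(M+1)})$. The theorem follows because $4\sqrt{12}<14$. \qed

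\end{document}
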